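\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Q{\mathcal Q}
\def\E{\mathcal E}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\p{\varrho}
\def\dom{C_0^\infty}

\begin{document}

\title{Optimal two-sided bounds on the energy densities of ground states outside static compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a massless, minimally coupled scalar field on a static, horizon-free spacetime which agrees with the Schwarzschild spacetime beyond a proper distance $\ell$ from the horizon. The interior is arbitrary: no symmetry, topology or energy condition is imposed. We prove explicit bounds, from above and below, on the deviation of the exterior stress tensor from its Boulware value. They do not depend on the interior and vanish as $1/\ln^2\ell$, so the Boulware stress tensor is the universal limit for $\ell\to0$. For the energy density, the rate and both leading constants are optimal. For non-minimal coupling the convergence persists under a uniform stability condition, and we show what goes wrong without it.
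\end{abstract}

\maketitle

\section{Introduction}

The renormalized energy density of a quantum field is a local observable, but its value in a ground state depends on the geometry of a whole Cauchy surface. Outside a static star it therefore differs from the energy density of the Boulware state, although the two metrics agree there. The Boulware density is large and negative near the horizon \cite{Cand}. It is natural to ask whether this behavior is forced on every object whose surface lies at a small proper distance $\ell$ from the Schwarzschild radius $r_s$.

Marecki \cite{Mar} approached this question with quantum energy inequalities (QEIs) \cite{FT}, following an idea of Fewster and Pfenning \cite{FP}. Let $\p_G$ and $\p_B$ be the densities of the ground state of the object and of the Boulware state, at a proper distance $L$ from the horizon. For spherical objects and $\ell\ll L\ll r_s$, his main result reads, to leading order,\footnote{We have put $1/\lambda=4r_s\ln(L/\ell)$ in the expression $(\lambda r_s)^2I/(\pi^3L^4)$ of \cite{Mar}. By Parseval's identity $I=\frac\pi2\int\dot w^2dt$, whose minimum is $\pi^3/2$. The value $\pi^2/2$ in appendix C of that preprint lacks a factor $\pi$.}
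\begin{equation}\label{old}
\p_G-\p_B\gtrsim-\frac{1}{32\,L^4\ln^2(L/\ell)} .
\end{equation}
The QEI in the opposite direction contains the unknown modes of the object. It is not uniform in the interior and does not fix the sign of $\p_G$. An upper bound comparable to \eqref{old} was left as the main open problem.

Universality of the Boulware density was advocated again in \cite{Mar2}, and it enters the thermodynamics of extremely compact objects \cite{MM}. Recently Arrechea, Breen, Ottewill, Pisani and Taylor \cite{Arr} computed the stress tensor numerically for a thin shell with flat interior. They found that it approaches the Boulware tensor as $\ell\to0$, and suggested that this might hold for highly compact horizonless objects in general. (Universality far from a fixed star is a separate question, studied in \cite{AF}.) We know of no proof of this suggestion, and of no earlier upper bound that is uniform in the interior.

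Here we supply both. Let $f=1-r_s/r$, let $r=a$ be the surface, and let $Z=\sqrt{f(r)/f(a)}$ be the redshift factor between the surface and the observer. For every spherical object and every $r$ with $Z>2$ we prove
\begin{equation}\label{new}
-\frac{1+f^{-2}}{768\,r^4\Lambda^2}\leqslant\p_G-\p_B\leqslant\frac{1+f^{-2}}{1536\,r^4\Lambda^2},
\end{equation}
where $\Lambda=\ln Z-O(\ln\ln Z)$ is the elementary function \eqref{Lambda}. No approximation is made, and neither $768$ nor $1536$ can be increased. For $\ell\ll L\ll r_s$ the two bounds become $-\frac1{48}$ and $+\frac1{96}$ times $L^{-4}\ln^{-2}(L/\ell)$. Thus \eqref{new} also replaces \eqref{old} by its optimal form. For objects without any symmetry we obtain the same leading constants, and we bound the pressures and $\langle\phi^2\rangle$ as well.

We do not use QEIs. We work at imaginary frequency and apply Dirichlet--Neumann bracketing, a classical tool of spectral theory \cite{RS}, which traps every interior between two reflecting spheres. The flat analogue of these spheres is the uniformly accelerated mirror, treated by Candelas and Deutsch \cite{CD} and by Saharian \cite{Sah}. In particular, the mode representation \eqref{Kpm} and the sign argument based on lemma \ref{radial}(a) have Rindler counterparts in \cite{Sah}. The description of a symmetric interior by a mode-dependent boundary condition appears, for example, in \cite{BSY}. The main work here is to estimate the Schwarzschild modes at all frequencies and angular momenta without losing the leading constants.

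Section II sets up the problem and gives the comparison with reflecting spheres. Section III describes the exterior geometry in the coordinates we need. The bounds (theorem \ref{main}), their optimality (theorem \ref{opt}) and the results for non-minimal coupling (theorem \ref{xi}) are in section IV. Three appendices contain the remaining proofs.

\section{Quantum fields on static spacetimes and comparison inequalities}

\subsection{Preliminaries}\label{pre}

By a \emph{compact object} we mean a spacetime $\mathbb R\times\Sigma$ with metric
\begin{equation}
ds^2=\alpha^2dt^2-\gamma_{ij}dx^idx^j .
\end{equation}
The connected three-manifold $\Sigma$ consists of an exterior $E=(a,\infty)\times S^2$, with $a>r_s$, and a compact interior $\I$ bounded by the sphere $r=a$. On $E$ the metric is the Schwarzschild metric, with $\alpha^2=f$. The lapse $\alpha>0$ and the Riemannian metric $\gamma$ are time-independent and locally Lipschitz, so thin shells are allowed. Nothing else is assumed. In derivations we put $r_s=1$ and write $\Delta=r(r-1)=r^2f$.

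The wave equation is $\partial_t^2\phi=-A\phi$. Here $A\geqslant0$ is the self-adjoint operator defined by the form and the norm
\begin{equation}
\Q[u]=\int_\Sigma\alpha\,|\nabla u|^2dV,\qquad \|u\|^2=\int_\Sigma\alpha^{-1}u^2\,dV,
\end{equation}
with $\dom(\Sigma)$ as a form core. A subscript $E$ will mean that the integral extends over $E$ only. The ground state $G$ has the symmetrized two-point function $\frac12A^{-1/2}\cos[A^{1/2}(t-t')]$. The same construction on $r>1$ in the Schwarzschild spacetime gives the Boulware state $B$ \cite{Kay,Wald}.

There is no infrared obstruction to the existence of $G$. For $r>a$ and $u\in\dom(\Sigma)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\oint u(r,\cdot)^2d\Omega\leqslant\Q[u]\int_r^\infty\frac{dr'}{\Delta(r')}=|\ln f(r)|\,\Q[u].
\end{equation}
By the Poincar\'e inequality, $\Q$ then controls the $L^2$ norm on any compact set. Hence $(\chi,u)^2\leqslant C_\chi\Q[u]$ for each test function $\chi$, which means that $\chi$ is in the domain of $A^{-1/2}$.

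Let $R_\kappa=(A+\kappa^2)^{-1}$ for $\kappa>0$. By the spectral theorem, the equal-time correlations of $\phi$ and of $\partial_t\phi$ are
\begin{equation}
\tfrac12A^{-1/2}=\frac1\pi\int_0^\infty R_\kappa\,d\kappa,\qquad
\tfrac12A^{1/2}=\frac1\pi\int_0^\infty(1-\kappa^2R_\kappa)\,d\kappa ,
\end{equation}
and the symmetrized mixed correlation vanishes. Let $K_\kappa(x,x')$ be the kernel of $R^G_\kappa-R^B_\kappa$ on $E\times E$, relative to the measure $\alpha^{-1}dV$. It solves $(A_x+A_{x'}+2\kappa^2)K_\kappa=0$, so it is smooth. In section \ref{above} we check that $K_\kappa$ and all its derivatives are bounded in $\kappa$ and decay exponentially, locally uniformly in $x,x'$. The difference of the two-point functions therefore has smooth Cauchy data.

The local renormalization terms cancel in differences $\delta(\cdot)=\langle\cdot\rangle_G-\langle\cdot\rangle_B$. In a static orthonormal frame, define
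\begin{equation}
S_{ij}=\frac1{2\pi}\int_0^\infty\nabla_i\nabla_{j'}K_\kappa\big|_{x'=x}\,d\kappa,\qquad
\sigma=\operatorname{tr}S,\qquad
\tau=\frac1{2\pi f}\int_0^\infty\kappa^2K_\kappa(x,x)\,d\kappa .
\end{equation}
Then the energy flux vanishes, and
\begin{equation}\label{diff}
\delta\p=\sigma-\tau,\qquad
\delta T_{ij}=2S_{ij}-(\sigma+\tau)\delta_{ij},\qquad
\delta\phi^2=\frac1\pi\int_0^\infty K_\kappa(x,x)\,d\kappa .
\end{equation}

\subsection{Comparison with reflecting spheres}

Let $R^D_\kappa$ and $R^N_\kappa$ be the resolvents on $E$ with Dirichlet and Neumann conditions at $r=a$. We write $\p_D$ and $\p_N$ for the energy densities of the corresponding ground states, and put
\[
K^-_\kappa=R^B_\kappa-R^D_\kappa,\qquad K^+_\kappa=R^N_\kappa-R^B_\kappa .
\]

\begin{lemma}\label{bracket}
As quadratic forms on $\dom(E)$, $K^\pm_\kappa\geqslant0$ and $-K^-_\kappa\leqslant K_\kappa\leqslant K^+_\kappa$.
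\end{lemma}

\begin{proof}
For real $\chi\in\dom(E)$,
\begin{equation}\label{var}
(\chi,R_\kappa\chi)=\sup_u\left\{2(\chi,u)-\Q[u]-\kappa^2\|u\|^2\right\}.
\end{equation}
Admitting only $u\in\dom(E)$ lowers the supremum and gives $R^D_\kappa$. Dropping the interior parts of the two integrals raises it and gives $R^N_\kappa$. Thus $R^D_\kappa\leqslant R^G_\kappa\leqslant R^N_\kappa$. The same argument applies to $R^B_\kappa$, with $1<r\leqslant a$ as the interior.
\end{proof}

Let $S^\pm,\sigma^\pm,\tau^\pm$ be built from $K^\pm$ as $S,\sigma,\tau$ are built from $K$. Since the kernels are smooth, we may let $\chi$ tend to a delta function or to its directional derivative. This gives, at each point of $E$,
\begin{equation}\label{order}
S^\pm\geqslant0,\qquad\tau^\pm\geqslant0,\qquad -S^-\leqslant S\leqslant S^+,\qquad-\tau^-\leqslant\tau\leqslant\tau^+,
\end{equation}
where $S$ and $S^\pm$ are ordered as matrices. All dependence on the interior has now been removed.

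\section{Geometric observation}\label{geo}

Introduce two radial coordinates, $y\in(-\infty,0)$ and $\eta\in(0,\infty)$, by
\begin{equation}
f=e^y=\tanh^2(\eta/2).
\end{equation}
Then $r=\cosh^2(\eta/2)$ and $\partial_y=\Delta\,\partial_r=\sqrt\Delta\,\partial_\eta$. A prime on a function will denote $\partial_y$. The measure $\alpha^{-1}dV$ is $r^4dy\,d\Omega$. For angular momentum $l$, with $\nu=\sqrt{l(l+1)}$, we have
\begin{equation}\label{ode}
A+\kappa^2=r^{-4}(-\partial_y^2+W),\qquad W=\kappa^2r^4+\nu^2\Delta .
\end{equation}

The potential $W$ increases with $y$ and tends to $\kappa^2$ at the horizon, for every $l$. An observer is separated from the surface by an interval of length $y-y_a=2\ln Z$. For large $Z$, each partial wave is almost free on most of this interval. We should therefore expect the interior to be felt only at frequencies $\kappa\lesssim1/\ln Z$.

To turn this into an estimate, we split the interval at an auxiliary sphere $r_1\in(a,r)$, with coordinates $y_1$ and $\eta_1$. Inside it we compare the modes with free waves, and outside it with static solutions. We parametrize $r_1$ by
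\begin{equation}
\sqrt{f(r_1)}=\theta\sqrt{f(r)},\qquad d=y_1-y_a=2\ln(\theta Z).
\end{equation}
We shall need two inequalities. First, $\sqrt{f(r_1)}\leqslant\eta_1/2$ and $d\,e^{-d/2}\leqslant2/e$, so
\begin{equation}\label{fa}
\sqrt{f(a)}=\sqrt{f(r_1)}\,e^{-d/2}\leqslant\frac{\eta_1}{e\,d}.
\end{equation}
Second, let $\theta<1/2$ and $\tilde\eta=\eta-2\eta_1$. The addition theorem for $\sinh$ gives
\begin{equation}\label{shift}
\frac{\sinh(\tilde\eta/2)}{\sinh(\eta/2)}=\frac{1+f(r_1)-2\theta}{1-f(r_1)}\geqslant1-2\theta ,
\end{equation}
and in particular $\tilde\eta>0$. The best position of the auxiliary sphere will be described, for $Z>2$, by
\begin{equation}\label{Lambda}
\Lambda=\max_{1/Z<\theta<1/2}(1-2\theta)^2\ln(\theta Z).
\end{equation}
This is positive, and the choice $\theta=1/(4\ln Z)$ shows that
\begin{equation}\label{Lasy}
\ln Z-\ln(4\ln Z)-1\leqslant\Lambda<\ln Z .
\end{equation}
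(If this $\theta$ is not admissible, the left side is negative.) Near the horizon $\sqrt f\approx L/2r_s$, so $Z\approx L/\ell$.

\section{Bounds on the energy density of ground states}

\subsection{Bounds on the difference of energy densities}

Let $p$ and $q$ be the positive solutions of $u''=Wu$ which decay at the horizon and at spatial infinity, respectively. They satisfy $p'>0>q'$, and we normalize them by $p'q-pq'=1$. The radial kernel of $R^B_\kappa$ is $p(y_<)q(y_>)$. For the Dirichlet sphere $p$ is replaced by $p-c^-q$, and for the Neumann sphere by $p+c^+q$. With $n=p'/p$, and all functions evaluated at $y_a$,
\begin{equation}\label{c}
c^-=\frac pq=\frac1{q\,(|q'|+nq)},\qquad
c^+=\frac{p'}{|q'|}=\frac n{|q'|\,(|q'|+nq)} .
\end{equation}
We usually suppress the labels $l$ and $\kappa$. It follows that
\begin{equation}\label{Kpm}
K^\pm_\kappa(x,x')=\sum_{l,m}c^\pm\,q(r)\,q(r')\,Y_{lm}(\Omega)\overline{Y_{lm}(\Omega')},
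\end{equation}
and, after summation over $m$,
\begin{align}
\sigma^\pm&=\frac1{8\pi^2r^2\Delta}\sum_l(2l+1)\int_0^\infty c^\pm\left(q'^2+\nu^2\Delta q^2\right)d\kappa,\label{sig}\\
\tau^\pm&=\frac1{8\pi^2r^2\Delta}\sum_l(2l+1)\int_0^\infty c^\pm\,\kappa^2r^4q^2\,d\kappa.\label{tau}
\end{align}

At $\kappa=0$ the decaying solution is a Legendre function of the second kind. We put
\begin{equation}
v_l=2Q_l(\cosh\eta),\qquad e_l=(\partial_\eta v_l)^2+\nu^2v_l^2 .
\end{equation}
The factor $2$ makes $v_l'\to-1$ at the horizon; for example, $v_0=-y$. The next lemma is proved in appendix \ref{appA}.

\begin{lemma}\label{radial}
For all $\kappa>0$ and $l\geqslant0$:

(a) $|q'|\geqslant\sqrt W\,q$ and $\kappa p\leqslant p'\leqslant\sqrt W\,p$.

(b) If $y_1<y$, then
\[
q(y)\leqslant|q'(y_1)|\,e^{\nu\eta_1}v_l(y),\qquad|q'(y)|\leqslant|q'(y_1)|\,e^{\nu\eta_1}|v_l'(y)| .
\]

(c) The functions $e^{2\nu\eta}v_l^2$ and $e^{2\nu\eta}e_l$ decrease with $\eta$, and
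\begin{align*}
\Psi(\eta)&:=\sum_l(2l+1)v_l^2=\frac1{r^2f}=\frac f{\sinh^4(\eta/2)},\\
\Phi(\eta)&:=\sum_l(2l+1)e_l=\frac{1+f^{-2}}{2r^2}=\frac{1+f^2}{2\sinh^4(\eta/2)} .
\end{align*}
\end{lemma}

Since $\tau$ enters \eqref{diff} with a minus sign, lemma \ref{bracket} does not by itself order the energy densities. It does so after averaging over rotations of $E$, which we denote by a bar. The kernel $\bar K_\kappa$ also obeys lemma \ref{bracket}. In each partial wave, $\bar K_\kappa+K^-_\kappa$ lies between zero and the rank-one form $(c^++c^-)\,q\otimes q$, so it is a multiple of $q\otimes q$. Thus $\bar K_\kappa$ has the form \eqref{Kpm}, with coefficients $c_l(\kappa)\in[-c^-,c^+]$, and
\begin{equation}\label{avg}
\bar\p_G-\p_B=\frac1{8\pi^2r^2\Delta}\sum_l(2l+1)\int_0^\infty c_l(\kappa)\left[q'^2+\nu^2\Delta q^2-\kappa^2r^4q^2\right]d\kappa .
\end{equation}
The square bracket is non-negative by lemma \ref{radial}(a). Hence $\tau^\pm\leqslant\sigma^\pm$, and
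\begin{equation}\label{chain}
-\sigma^-\leqslant\p_D-\p_B\leqslant\bar\p_G-\p_B\leqslant\p_N-\p_B\leqslant\sigma^+ .
\end{equation}

\subsection{Bound from below}\label{below}

The products $c^\pm q\otimes q$ do not depend on the normalization of $q$, so we may take $|q'(y_1)|=1$. For $0<k\leqslant a^2\kappa$ we have $W\geqslant k^2$ on $[y_a,y_1]$. Comparison with $u''=k^2u$, starting from $y_1$, gives
\begin{equation}\label{sturm}
q(y_a)\geqslant\frac{\sinh kd}{k},\qquad|q'(y_a)|\geqslant\cosh kd .
\end{equation}
Take $k=\kappa$ and use $n\geqslant\kappa$ in \eqref{c}. The result is
\begin{equation}\label{cm}
c^-\leqslant\frac{2\kappa}{e^{2\kappa d}-1},
\end{equation}
so that
\begin{equation}\label{mm}
\int_0^\infty c^-d\kappa\leqslant\frac{\pi^2}{12d^2},\qquad
\int_0^\infty\kappa^2c^-d\kappa\leqslant\frac{\pi^4}{120d^4}\leqslant\frac{\pi^2}{12d^4}.
\end{equation}

Now let $Z>2$, and let $\theta$ be the maximizer in \eqref{Lambda}. By lemma \ref{radial}(b), at the position of the observer
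\[
q'^2+\nu^2\Delta q^2\leqslant\Delta\,e^{2\nu\eta_1}e_l(\eta),\qquad q^2\leqslant e^{2\nu\eta_1}v_l(\eta)^2 .
\]
Exponential factors can be absorbed by shifting $\eta$. Indeed, lemma \ref{radial}(c) gives
\begin{equation}\label{sums}
\sum_l(2l+1)e^{4\nu\eta_1}e_l(\eta)\leqslant\Phi(\tilde\eta),\qquad
\sum_l(2l+1)e^{4\nu\eta_1}v_l(\eta)^2\leqslant\Psi(\tilde\eta).
\end{equation}
Since $f$ increases with $\eta$, the closed forms and \eqref{shift} imply
\begin{equation}\label{back}
\Phi(\tilde\eta)\leqslant\frac{\Phi(\eta)}{(1-2\theta)^4},\qquad
\Psi(\tilde\eta)\leqslant\frac{\Psi(\eta)}{(1-2\theta)^4},\qquad
\Psi(\tilde\eta)\leqslant2f(r)\,\Phi(\tilde\eta).
\end{equation}
Inserting these estimates in \eqref{sig}, and using $(1-2\theta)^2d=2\Lambda$, we find
\begin{equation}\label{B}
\sigma^-\leqslant\frac{\Phi(\tilde\eta)}{96\,r^2d^2}\leqslant\B,\qquad\text{where}\quad
\B=\frac{\E(r)}{\Lambda^2},\quad\E(r)=\frac{1+f^{-2}}{768\,r^4}.
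\end{equation}

\subsection{Bound from above}\label{above}

The coefficient $c^+$ in \eqref{c} increases with $n$. Put $k=a^2\kappa$. By lemma \ref{radial}(a), $n\leqslant\bar n=k+\nu a\sqrt{f(a)}$. We replace $n$ by $\bar n$, use $\bar n\geqslant k$ in the denominator, and apply \eqref{sturm}:
\begin{equation}\label{cp}
c^+\leqslant\frac{\bar n}{|q'|\,(|q'|+kq)}\leqslant\frac{2\left(k+\nu a\sqrt{f(a)}\right)}{e^{2kd}+1}.
\end{equation}
We integrate over $\kappa=k/a^2$, using $a>1$, \eqref{fa} and $1+\nu\eta_1\leqslant e^{\nu\eta_1}$:
\begin{align}
\int_0^\infty c^+d\kappa&\leqslant\frac1{d^2}\left[\frac{\pi^2}{24}+\frac{\ln2}{e}\,\nu\eta_1\right]\leqslant\frac{\pi^2}{24d^2}\,e^{\nu\eta_1},\label{mp}\\
\int_0^\infty\kappa^2c^+d\kappa&\leqslant\frac1{d^4}\left[\frac{7\pi^4}{960}+\frac{3\zeta(3)}{8e}\,\nu\eta_1\right]\leqslant\frac{\pi^2}{12d^4}\,e^{\nu\eta_1}.\label{mp2}
\end{align}
The extra factor $e^{\nu\eta_1}$ is covered by \eqref{sums}. The computation that gave \eqref{B} now gives
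\begin{equation}\label{Bp}
\sigma^+\leqslant\B/2 .
\end{equation}
Similarly \eqref{tau}, \eqref{mm}, \eqref{mp2} and the last inequality in \eqref{back} give
\begin{equation}\label{taub}
\tau^\pm\leqslant\frac{\Psi(\tilde\eta)}{96\,f\,d^4}\leqslant\frac{2r^2}{d^2}\,\B\leqslant\frac{r^2}{2\Lambda^2}\,\B .
\end{equation}

We can now justify the convergence claimed in section \ref{pre}. The estimates \eqref{cm} and \eqref{cp} hold for any $r_1\in(a,r)$, and $\sum_l(2l+1)(1+\nu)e^{2\nu\eta_1}v_l(\eta)^2$ converges for $\eta_1<\eta$ by lemma \ref{radial}(c). Hence $H_\kappa(x)=(K^+_\kappa+K^-_\kappa)(x,x)$ is at most $Ce^{-c\kappa}$, locally uniformly in $E$. The Cauchy--Schwarz inequality for the positive kernels $K_\kappa+K^-_\kappa$ and $K^-_\kappa$ gives
\begin{equation}\label{offdiag}
|K_\kappa(x,x')|\leqslant2\sqrt{H_\kappa(x)H_\kappa(x')} .
\end{equation}
By interior elliptic estimates, derivatives cost only powers of $1+\kappa$.

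Combining \eqref{diff}, \eqref{order} and \eqref{chain} with the estimates above, we arrive at our main result. For the pressures, note that $\delta T_{11}=S_{11}-S_{22}-S_{33}-\tau$ has modulus at most $\sigma^++\sigma^-+\max\tau^\pm$.

\begin{theorem}\label{main}
Let $G$ be the ground state of the massless, minimally coupled scalar field on any compact object, as defined in section \ref{pre}. Then
\begin{equation}\label{DN}
\p_D(r)\leqslant\bar\p_G(r)\leqslant\p_N(r)\qquad\text{for all }r>a .
\end{equation}
If $Z>2$, then with $\B$ given by \eqref{B} and \eqref{Lambda},
\begin{equation}\label{two}
-\B\leqslant\bar\p_G-\p_B\leqslant\tfrac12\B .
\end{equation}
Moreover, with $\varepsilon=\min\{1,\,r^2/(2r_s^2\Lambda^2)\}$, at each point with $Z>2$ and for each spatial unit vector $e$,
\begin{gather}
-(1+\varepsilon)\B\leqslant\p_G-\p_B\leqslant(\tfrac12+\varepsilon)\B,\qquad
|\delta T_{ij}e^ie^j|\leqslant(\tfrac32+\varepsilon)\B,\label{point}\\
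-\frac1{192\,r^2f\Lambda^2}\leqslant\delta\phi^2\leqslant\frac1{384\,r^2f\Lambda^2}.
\end{gather}
In particular, as $\ell\to0$, $\langle T_{ab}\rangle_G$ and $\langle\phi^2\rangle_G$ converge to their Boulware values at every $r>r_s$, uniformly over all interiors.
\end{theorem}

For spherical objects $\bar\p_G=\p_G$, and \eqref{two} is \eqref{new}.

{\it Remark:} The theorem also settles the sign of $\p_G$, given the standard near-horizon form of the Boulware density. This is the Fulling--Rindler value \cite{Cand,Sah}, which for minimal coupling is $\p_B=-\frac{11}{480\pi^2L^4}[1+o(1)]$ as $L\to0$. Since $\E=\frac1{48L^4}[1+o(1)]$, \eqref{point} yields
\begin{equation}
\frac{\p_G-\p_B}{|\p_B|}\leqslant\frac{5\pi^2}{11}\left(\frac1{\Lambda^2}+\frac1{\Lambda^4}\right)[1+o(1)],
\end{equation}
where $o(1)$ depends only on $L/r_s$. If $Z\geqslant400$, the choice $\theta=1/20$ gives $\Lambda>2.42$, and the coefficient is below $0.9$. So there is an $L_0>0$, depending only on $r_s$, such that $\p_G<\p_B/10<0$ wherever $L<L_0$ and $Z\geqslant400$, whatever the interior. Also, $\p_G/\p_B\to1$ when $L\to0$ and $L/\ell\to\infty$ together, at any relative rate.

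\subsection{Optimality of the bounds}\label{optimal}

Both reflecting spheres are limits of smooth geometries. Let $g_0$ be a smooth spherical compact object with $\Sigma=\mathbb R^3$. Let $\psi$ be smooth and radial, positive inside the surface and zero elsewhere. The metrics
\begin{equation}\label{family}
g_j=e^{2j\psi}g_0,\qquad j\in\mathbb R,
\end{equation}
all have the same exterior. In \eqref{var} the integrands of $\Q[u]$ and $\|u\|^2$ are both multiplied by $e^{2j\psi}$. Hence $(\chi,R_\kappa\chi)$ is continuous and non-increasing in $j$.

As $j\to-\infty$, the interior integrals tend to zero for each $u$. Exchanging the suprema over $u$ and $j$ gives $(\chi,R_\kappa\chi)\to(\chi,R^N_\kappa\chi)$.

As $j\to+\infty$, the maximizers $u_j$ have weighted form norms bounded independently of $j$. A subsequence converges weakly in the form norm of $g_0$. Its limit vanishes where $\psi>0$, so it belongs to the Dirichlet form domain. Weak lower semicontinuity of the exterior integrals gives $\lim(\chi,R_\kappa\chi)\leqslant(\chi,R^D_\kappa\chi)$, and lemma \ref{bracket} gives equality.

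Thus each $c_l(\kappa)$ moves continuously from $c^+$ to $-c^-$. By dominated convergence in \eqref{avg}, $\p_G(r)$ moves continuously from $\p_N(r)$ to $\p_D(r)$. The behavior of these two densities for small $\ell$ is computed in appendix \ref{appB}. Together these facts prove:

\begin{theorem}\label{opt}
For all $r>a>r_s$, every value strictly between $\p_D(r)$ and $\p_N(r)$ is the ground-state energy density of a smooth, spherically symmetric compact object on $\mathbb R^4$. For fixed $r$, with the infimum and supremum taken over these objects at given $\ell$,
\begin{equation}\label{limits}
\lim_{\ell\to0}\,\ln^2\!Z\;\inf(\p_G-\p_B)=-\E(r),\qquad
\lim_{\ell\to0}\,\ln^2\!Z\;\sup(\p_G-\p_B)=\tfrac12\E(r).
\end{equation}
By \eqref{point}, the limits are the same if all compact objects are admitted.
\end{theorem}

{\it Remark:} In \cite{Mar} the area radius is a global coordinate. If $g_0$ has this property and $\psi$ decreases outwards, so does $g_j$ for $j<0$. The upper constant is therefore optimal in that smaller class too. For the lower one, multiply only the lapse by $e^{j\psi}$ and let $j\to+\infty$. The gradient term then forces $c_l\to-c^-$ for all $l\geqslant1$. The $l=0$ wave carries a fraction $e_0/\Phi=2f/(1+f^2)$ of the sum, which vanishes at the horizon. Hence the near-horizon constant $1/48$ is optimal in that class as well.

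\subsection{Remarks on non-minimal coupling}

For a curvature coupling $\xi$, the form $\Q$ is replaced by
\[
\Q_\xi[u]=\Q[u]+\xi\int\mathcal R\,u^2\alpha\,dV .
\]
The sign of the scalar curvature $\mathcal R$ is such that $\xi=1/6$ is conformal. Here we take the metric smooth apart from finitely many thin shells, on which $\mathcal R$ contains a delta function. The new term is supported in $\I$, but it can be negative, so lemma \ref{bracket} may fail. It is known to cause instabilities on particular backgrounds \cite{LV}, including thin shells \cite{San}. Appendix \ref{appC} proves the following.

\begin{theorem}\label{xi}
(a) Suppose $\Q_\xi\geqslant\mu\Q$ with $0<\mu\leqslant1$. Then the ground state exists. On any compact subset of $r>r_s$, and for small $\ell$, $\delta\phi^2$ and all components of $\delta T_{ab}$ are bounded in modulus by $C/(\mu\ln^2Z)$. The constant $C$ does not depend on $\ell$, $\mu$ or the interior.

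(b) If $\xi\geqslant1/6$ and $f(a)\leqslant10^{-3}$, then $\Q_\xi$ takes negative values for every spherical object with $\Sigma=\mathbb R^3$. None of these objects has a ground state.

(c) If $\xi<1/6$, $\xi\neq0$, and $\ell$ is small enough, there is a sequence of spherical objects with this $\ell$, each having a ground state, along which $\delta\phi^2\to+\infty$ at every exterior point.
\end{theorem}

\section{Discussion and outlook}

For minimal coupling, the exterior vacuum of a static object loses all memory of the interior as $\ell\to0$. This gives the upper bound sought in \cite{Mar} and proves, for this coupling, the universality suggested in \cite{Mar2,Arr}. In particular, no choice of static interior avoids the large negative Boulware density in the region $\ell\ll L\ll r_s$.

The memory can be lost very slowly, however. At a fixed radius the possible values of $\p_G-\p_B$ fill, asymptotically, the interval from $-\E/\ln^2Z$ to $\E/(2\ln^2Z)$. The quick convergence reported for the shell in \cite{Arr} is thus not shared by all objects. Theorem \ref{xi} shows that for other couplings a stability hypothesis is needed.

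The results have some limits. The extremal interiors are not required to satisfy energy conditions, and narrower bounds may hold for restricted kinds of matter. We do not claim optimal constants for the pressures, or optimal decay for $r\to\infty$ at fixed $\ell$. In the layer $Z\leqslant2$ we have the optimal comparison \eqref{DN}, but no closed formula. Backreaction is ignored throughout.

Lemma \ref{bracket} uses only staticity and the positivity of the interior energy, so it is also available for charged or cosmological exteriors. Rotating and collapsing objects have no variational principle of this kind and will need a different idea.

\appendix

\section{Estimates of the radial modes}\label{appA}

We prove lemma \ref{radial}. Write $v=v_l$, $w=-v'>0$ and $U=\nu^2\Delta$, so that $w'=-Uv$. For $\kappa>0$, both $q$ and $q'$ decay exponentially in $r$.

{\it Part (a).} Any solution of $u''=Wu$ satisfies $(u'^2-Wu^2)'=-W'u^2\leqslant0$. For $u=q$ the bracket vanishes at spatial infinity, so it is non-negative. For $u=p$ it vanishes at the horizon, so it is non-positive. Finally, $p'^2-\kappa^2p^2$ vanishes at the horizon and has derivative $2(W-\kappa^2)pp'\geqslant0$.

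{\it Part (c).} We use two classical formulas \cite{Erd}:
\begin{gather*}
Q_l(\cosh\eta)=\frac{\sqrt\pi\;l!}{\Gamma(l+\frac32)}\,e^{-(l+1)\eta}\,{}_2F_1\!\left(\tfrac12,l+1;l+\tfrac32;e^{-2\eta}\right),\\
\frac1{z-t}=\sum_l(2l+1)Q_l(z)P_l(t),\qquad z>1,\ |t|\leqslant1 .
\end{gather*}
The hypergeometric series has positive coefficients. Hence $e^{(l+1)\eta}v$ and $e^{(l+1)\eta}|\partial_\eta v|$ decrease. As $\nu<l+1$, this proves the monotonicity claims. It also gives
\begin{equation}\label{wv}
w/v\geqslant(l+1)\sqrt\Delta .
\end{equation}
Parseval's identity for the second formula gives $\sum_l(2l+1)Q_l(z)^2=1/(z^2-1)$. For $z=\cosh\eta=2r-1$ this is $\Psi=1/\Delta$. Since $(v^2)''=2\Delta e_l$, termwise differentiation of this geometrically convergent series gives
\[
\Phi=\tfrac12\partial_r\left(\Delta\,\partial_r\Delta^{-1}\right)=\tfrac12\left[r^{-2}+(r-1)^{-2}\right].
\]

{\it Part (b).} The function $qw-v|q'|$ has derivative $\kappa^2r^4qv>0$ and vanishes at spatial infinity. It is therefore negative:
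\begin{equation}\label{ratio}
|q'|/q\geqslant w/v .
\end{equation}

Next we show that $|q'|/w$ is non-increasing. For $l=0$ this is clear, because $w=1$. For $l\geqslant1$ put $h=r^4/U$, so that $W=U(1+\kappa^2h)$ and $h'/h=2r-3$. Then
\[
\left(\frac{|q'|}{w}\right)'=-\frac{U}{w^2}\,J,\qquad J=(1+\kappa^2h)\,qw-v|q'| .
\]
In $J'$ the terms $\pm\kappa^2r^4qv$ cancel, leaving
\[
J'=\kappa^2h\,qw\left(2r-3-\frac{|q'|}{q}\right).
\]
By \eqref{ratio} and \eqref{wv}, $|q'|/q\geqslant2\sqrt\Delta\geqslant2r-2$, so $J'<0$. Since $J$ vanishes at spatial infinity, $J>0$, as required.

For $y_1<y$ we conclude, using \eqref{ratio} once more, that
\[
\frac{q(y)}{v(y)}\leqslant\frac{|q'(y)|}{w(y)}\leqslant\frac{|q'(y_1)|}{w(y_1)} .
\]
Finally, \eqref{wv} gives $-\partial_\eta\ln w=\nu^2\sqrt\Delta\,v/w\leqslant\nu$, and $w\to1$ as $\eta\to0$. Hence $w(y_1)\geqslant e^{-\nu\eta_1}$, which completes the proof.

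\section{Reflecting spheres for small $\ell$}\label{appB}

Fix $r$ and put $X=-y_a=2\ln Z+O(1)$. We show that
\begin{equation}\label{DNlim}
X^2(\p_B-\p_D)\to4\E(r),\qquad X^2(\p_N-\p_B)\to2\E(r)\qquad(X\to\infty),
\end{equation}
which gives \eqref{limits}. By \eqref{chain}, \eqref{B}, \eqref{Bp} and \eqref{Lasy}, the upper limits are at most these values. It remains to bound the lower limits.

Fix $l$ and $t>0$, and put $\kappa=t/X$. We now normalize $q$ by $q(y)=v(y)$ at the observer. The ratio $|q'(y)|/q(y)$ is the infimum of $\int_y^0(u'^2+Wu^2)$ over functions with $u(y)=1$ which vanish near $0$. The same holds for $v$ at $\kappa=0$, because $\int^0v^{-2}dy$ diverges. Exchanging the infima over $u$ and $\kappa$ shows that $q'(y)\to v'(y)$. By continuous dependence on the data, $q\to v$ pointwise.

Let $P=W-\kappa^2$. For $s\leqslant y$ and $\kappa\leqslant1$ we have $0\leqslant P(s)\leqslant Ce^s$, and
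\[
q(s)=q(y)\cosh\kappa(y-s)+|q'(y)|\frac{\sinh\kappa(y-s)}\kappa+\int_s^y\frac{\sinh\kappa(s_1-s)}\kappa\,P(s_1)q(s_1)\,ds_1 .
\]
On $[-X,y]$ we have $\kappa(y-s)\leqslant t$. Gronwall's inequality then gives $q(s)\leqslant C(1+y-s)$, with $C$ independent of $X$. We may therefore use dominated convergence in this formula and in its derivative. Since $w(y)+\int_{-\infty}^yUv=w(-\infty)=1$, we obtain
\[
\kappa\,q(y_a)\to\sinh t,\qquad|q'(y_a)|\to\cosh t .
\]
Also $n/\kappa\to1$, by lemma \ref{radial}(a) and $\Delta(a)=O(e^{-X})$. Now \eqref{c} gives
\[
c^\pm/\kappa\to\frac2{e^{2t}\pm1}.
\]
The square bracket in \eqref{avg} is non-negative and tends to $\Delta e_l$. Since $X^2c^\pm d\kappa=t\,(c^\pm/\kappa)\,dt$, Fatou's lemma gives
\[
\liminf X^2(\sigma^\pm-\tau^\pm)\geqslant\frac{\Phi(\eta)}{8\pi^2r^2}\int_0^\infty\frac{2t\,dt}{e^{2t}\pm1}.
\]
The integral is $\pi^2/24$ for the upper sign and $\pi^2/12$ for the lower sign. As $\Phi/(96r^2)=4\E$, this proves \eqref{DNlim}.

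\section{Non-minimal coupling}\label{appC}

We prove theorem \ref{xi}. Put $\alpha_a=\sqrt{f(a)}$ and $\Gamma_a=(1-3\alpha_a)/(1+\alpha_a)$.

{\it Part (a).} Existence follows from \eqref{hardy} as before. In \eqref{var}, with $\Q_\xi$ in place of $\Q$, write $u=R^D_\kappa\chi+u_1$, where the first term is extended by zero. The functional becomes
\[
(\chi,R^D_\kappa\chi)+2\mathcal L(u_1)-\Q_\xi[u_1]-\kappa^2\|u_1\|^2 .
\]
Here $\mathcal L$ is linear, depends only on $u_1|_E$, and is the same as for the Neumann sphere. By hypothesis, $\Q_\xi[u_1]+\kappa^2\|u_1\|^2\geqslant\mu(\Q_E[u_1]+\kappa^2\|u_1\|_E^2)$. Taking suprema gives
\[
0\leqslant R^G_\kappa-R^D_\kappa\leqslant\mu^{-1}(R^N_\kappa-R^D_\kappa).
\]
Hence \eqref{offdiag} holds with an extra factor $\mu^{-1}$. Fix $r_1$ below a compact neighborhood of the given set, so that $d=2\ln Z+O(1)$. By \eqref{cm}, \eqref{cp} and \eqref{fa}, $\int_0^\infty(1+\kappa)^m\sup H_\kappa\,d\kappa=O(d^{-2})$ for every $m$, where the supremum is over that neighborhood. Elliptic estimates now bound all derivatives of the Cauchy data of the difference of two-point functions by $C/(\mu d^2)$. This includes the second derivatives of $\delta\phi^2$ which enter the stress tensor for $\xi\neq0$.

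{\it Part (b).} Write the metric as $\alpha^2(dt^2-dx^2-\mathsf R^2d\Omega^2)$, with the center at $x=0$, and put $b=\partial_x\ln\mathsf R$. For radial $u$ let $F=\alpha\mathsf Ru$. Conformal invariance gives
\[
\Q_{1/6}[u]=4\pi\int_0^\infty(F_x^2+VF^2)\,dx,\qquad V=\tfrac13\left(b_x+\mathsf R^{-2}\right).
\]
Inside the object choose $F$ with $F_x/F=m=\frac13b+\frac23\mathsf R^{-1}$ and $F=1$ on the surface. Near the center $m=1/x+O(1)$, so $u$ is regular and $mF^2\to0$. A direct calculation shows
\[
m_x+m^2=V+\tfrac19\left(b-\mathsf R^{-1}\right)^2,
\]
in the sense of measures if there are shells. Thus $F_x^2+VF^2\leqslant(mF^2)_x$. The integral over the interior, including the surface, is at most the exterior boundary value of $m$, namely
\[
\frac{\alpha_a^2}{3a}-\frac1{6a^2}+\frac{2\alpha_a}{3a}.
\]
Outside choose $F$ proportional to $r\,v_0$. This solves $F_{xx}=VF$ and tends to a constant, so it can be cut off far away at arbitrarily small cost. Its contribution is $-F_x(a)=-\alpha_a^2/a+1/(a^2|\ln f(a)|)$. Using $a=1/(1-\alpha_a^2)$, the sum of the two contributions is at most
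\[
\frac1{a^2}\left(\frac1{|\ln f(a)|}-\frac{\Gamma_a}6\right).
\]
For $f(a)\leqslant10^{-3}$ we have $6/|\ln f(a)|<0.87<\Gamma_a$, so $\Q_{1/6}[u]<0$. For larger $\xi$, $\Q_\xi=6\xi\Q_{1/6}-(6\xi-1)\Q$ is negative on the same $u$.

{\it Part (c).} Start from the thin shell whose interior is the flat ball $|\vec x|<a$ with lapse $\alpha_a$, and call its minimally coupled form $\Q^0$. The shell contributes $-\Gamma_a\oint u^2d\Omega$ to $\int\mathcal Ru^2\alpha\,dV$. Multiply the metric in the ball by $\omega^2$, where $\omega=e^{j(a^2-|\vec x|^2)/2}$ and $j\geqslant0$, and set $\omega=1$ outside. Put $\tilde u=\omega u$ and $\beta=1-6\xi>0$. From $\Q_\xi=(1-\beta)\Q_{1/6}+\beta\Q$ and conformal invariance,
\begin{equation}\label{Qj}
\Q_\xi[u]=\Q_E[\tilde u]-\xi\Gamma_a\oint\tilde u^2d\Omega+\alpha_a\int_{|\vec x|<a}\left[(1-\beta)|\nabla\tilde u|^2+\beta|\nabla\tilde u+j\vec x\,\tilde u|^2\right]d^3x .
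\end{equation}
This is $\Q^0[\tilde u]$ plus lower-order terms supported in the closed ball. By \eqref{hardy} and the Rellich and trace theorems, these terms are compact relative to $\Q^0$, and they are norm-continuous in $j$. So $\lambda(j)=\inf\Q_\xi[u]/\Q^0[\tilde u]$ is continuous, and it is attained in the completion of $\dom$ under $\Q^0$ when it is zero. If $\lambda(j)>0$, the ground state exists by \eqref{hardy}.

We claim that $\lambda$ takes both signs. Suppose first $0<\xi<1/6$. At $j=0$, the function equal to $1$ inside and to $v_0/v_0(a)$ outside gives $4\pi(1/|\ln f(a)|-\xi\Gamma_a)$, which is negative for small $\ell$. On the other hand, the square bracket in \eqref{Qj} is at least $c_\beta(|\nabla\tilde u|^2+j^2|\vec x|^2\tilde u^2)$ with $c_\beta>0$. For large $j$ half of this absorbs the surface term, by the trace inequality, so $\lambda(j)>0$.

Now suppose $\xi<0$. Then $\lambda(0)>0$ as soon as $\alpha_a<1/3$. The square bracket equals $|\nabla\tilde u+\beta j\vec x\,\tilde u|^2-\beta(\beta-1)j^2|\vec x|^2\tilde u^2$. Taking $\tilde u=\omega^\beta$ inside, with a fixed continuation outside, shows $\lambda(j)<0$ for large $j$.

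In both cases there are $j_n\to j_*$ with $\lambda(j_n)>0=\lambda(j_*)$. A minimizer $\tilde u_*$ at $j_*$ can be taken non-negative and, after averaging over rotations, radial. Outside it is a non-zero multiple of $v_0=O(1/r)$. Let $\vartheta$ be a smooth, compactly supported cutoff equal to $1$ near $0$. At $j_*$ and for small $\kappa$, the trial function $\tilde u=\tilde u_*\vartheta(\kappa r)$ has
\[
\Q_\xi[u]=\int_E\alpha\,\tilde u_*^2\,|\nabla\vartheta(\kappa r)|^2dV=O(\kappa),\qquad\kappa^2\|u\|^2=O(\kappa).
\]
Insert multiples of it in \eqref{var}, with a radial $\chi\geqslant0$, $\chi\neq0$. This gives $\liminf_n(\chi,R^G_\kappa\chi)\geqslant c/\kappa$ for small $\kappa$, while $(\chi,R^B_\kappa\chi)$ is bounded by \eqref{hardy}. The $l=0$ part of $K_\kappa$ is a multiple of $q\otimes q$, and $q\to v_0$ locally uniformly as $\kappa\to0$, as in appendix \ref{appB}. So at any exterior point the lower limit of this part is at least $c'/\kappa$ for small $\kappa$. Every partial wave is still bounded below by that of $-K^-_\kappa$, because the Dirichlet half of lemma \ref{bracket} holds for any $\xi$. Fatou's lemma in \eqref{diff} now gives $\delta\phi^2\to+\infty$.

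\end{document}
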